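\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\varep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convex Deformations of the Figure-eight Knot]{A Direct Construction of Properly Convex Deformations of the Figure-eight Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short and elementary proof of Ballas' theorem that his deformations of the figure-eight knot group are holonomies of finite volume properly convex projective structures. Convexity comes from one explicit piecewise quadratic function, in place of the general deformation theory of Cooper, Long, and Tillmann.
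\end{abstract}

\maketitle

\section{Introduction}

By Mostow--Prasad rigidity, a $3$-manifold carries at most one complete hyperbolic structure of finite volume. In the Klein model, such a structure presents the manifold as a quotient of an ellipsoid in $\RP^3$. Allowing any properly convex domain in place of the ellipsoid gives the notion of a \emph{properly convex projective structure}, and for these structures rigidity can fail.

The usual way to deform a structure is to deform its holonomy first. For closed manifolds, Koszul \cite{Koszul} proved that every nearby representation again comes from a properly convex structure. This is false for cusped manifolds. Cooper, Long, and Tillmann \cite{CLT} proved a substitute, in which the ends are required to remain \emph{generalized cusps}.

In \cite{Ballas1}, Ballas found an explicit curve $\rho_s$ of representations of the figure-eight knot group, with $\rho_0$ the holonomy of the complete hyperbolic structure. The matrices are recalled in \eqref{e:rho}. In \cite{Ballas2} he proved the following.

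\begin{theorem}[Ballas]\label{t:main}
Let $M$ be the figure-eight knot complement. There is an $\varep>0$ such that, whenever $|s|<\varep$, the manifold $M$ carries a properly convex projective structure of finite Busemann volume with holonomy $\rho_s$. For $s\neq0$ the structure is not strictly convex.
\end{theorem}

Ballas obtains the structure from \cite{CLT}. The domain produced in this way is not explicit, so he then traps it between two horoballs and uses a projective Margulis lemma to embed the cusp. Ballas and Long \cite{BallasLong} use \cite{CLT} again to show that $\rho_s$ is discrete and faithful and preserves a properly convex domain for all real $s$. Ballas and Casella \cite{BallasCasella} describe such structures on $M$ by gluing equations, and Ballas, Cooper, and Leitner \cite{BCL} decide which generalized cusps have finite volume. As far as we know, all earlier proofs of Theorem \ref{t:main} take convexity from a general openness theorem.

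The purpose of this paper is to prove Theorem \ref{t:main} directly. We realize the ideal triangulation of $M$ by simplicial cones in $\R^4$. On each cone we write down a Lorentzian quadratic form that vanishes at the vertices. These forms fit together into an invariant function $Q$, and the concavity of $\sqrt Q$ across the faces reduces to the concavity of $y\mapsto\sqrt y$. This forces the union of the cones to be convex. The cusp is visible in the construction, so its volume can be estimated at once. We need no openness theorem, Hessian metric, or Margulis lemma, and all calculations can be done by hand. The proof also gives the explicit value $\varep=16\log 2$ (Remark \ref{r:epsilon}).

Several of the ideas are borrowed. Detecting convexity by a function on the cone over a projective manifold is Koszul's method, and Lemma \ref{l:criterion} adapts an argument from that theory (compare \cite{ShimaYagi} and \cite[\S3]{CLT}). Cooper and Tillmann \cite{CooperTillmann} give a piecewise linear version for closed manifolds. Building the developing map from ideal tetrahedra follows \cite{Thurston,BallasCasella}. The coefficients of $Q$ are analogues of the squares of Penner's lambda lengths \cite{Penner}. The function $Q$ takes the place of the convex hull construction of \cite{EpsteinPenner,CooperLong}, which needs a vector fixed by the cusp group, whereas here that vector is rescaled. Finally, the normal form in Lemma \ref{l:normalform} and the arguments in Lemma \ref{l:volume} are essentially those of \cite{Ballas2}. We prove all of these lemmas in full.

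Section \ref{s:background} collects the standard facts we use and proves a convexity criterion. Section \ref{s:cusp} builds the developing map, and Section \ref{s:Q} constructs $Q$. Section \ref{s:volume} estimates the volume of the cusp, and Section \ref{s:proof} assembles the proof of Theorem \ref{t:main}.

\section{Background}\label{s:background}

\subsection{Convex Projective Manifolds and Busemann Volume}

An open set $\Omega\subset\RP^3$ is \emph{properly convex} if it is bounded and convex in some affine patch. Equivalently, it is the projectivization of an open convex cone in $\R^4$ containing no affine line. It is \emph{strictly convex} if, moreover, $\partial\Omega$ contains no segment. A properly convex structure on $M$ with holonomy $\rho$ is given by a $\rho$-equivariant homeomorphism from the universal cover of $M$ onto a properly convex $\Omega$. (One may equally ask for a diffeomorphism, since homeomorphisms of smooth $3$-manifolds can be approximated by diffeomorphisms \cite{Munkres}.)

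Fix an affine patch containing $\Omega$. The Hilbert norm of a vector $\xi$ at $p\in\Omega$ is
\[
\|\xi\|_p=|\xi|\left(\frac1{|p-p_-|}+\frac1{|p-p_+|}\right),
\]
where $p_\pm$ are the endpoints, possibly infinite, of $\Omega\cap(p+\R\xi)$. In particular,
\begin{equation}\label{e:norm}
\|\xi\|_p\leq1\quad\text{whenever both points } p\pm2\xi \text{ lie in }\Omega.
\end{equation}
The \emph{Busemann volume} is a projectively invariant measure on $\Omega$. Its density at $p$ is a constant divided by the Lebesgue measure of the unit ball of $\|\cdot\|_p$; see \cite{Marquis}.

\subsection{A Convexity Criterion}

Let $N$ be a connected manifold and $D:N\to\R^4$ a local homeomorphism. A \emph{segment} in $N$ is a path $c$ such that $D\circ c$ is affine.

\begin{lemma}\label{l:criterion}
Let $f:N\to(0,\infty)$ be continuous and concave along segments. Suppose that every segment $c:[0,1)\to N$ with $\inf f\circ c>0$ extends to $[0,1]$. Then $D$ is a homeomorphism onto a convex open set.
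\end{lemma}

\begin{proof}
Fix $p\in N$. Let $O$ be the set of $\xi\in\R^4$ for which there is a segment $[0,1]\to N$ starting at $p$ with velocity $\xi$, and let $e(\xi)$ be its endpoint. This is the exponential map of the flat connection pulled back by $D$. So $O$ is open and star-shaped, $e$ is continuous, and $D(e(\xi))=D(p)+\xi$.

Let $\xi,\xi'\in O$ and let $P$ be the convex hull of $0,\xi,\xi'$. Let $a>0$ be the minimum of $f\circ e$ on $[0,\xi]\cup[0,\xi']$. The set $I$ of $r\in[0,1]$ with $rP\subset O$ is an interval containing $0$, and is open in $[0,1]$. For $r\in I$, concavity gives $f\circ e\geq a$ on $rP$. Hence, if $r=\sup I$ and $\eta\in rP$, the segment $\tau\mapsto e(\tau\eta)$, $0\leq\tau<1$, satisfies $f\geq a$ and so extends. Thus $I$ is closed, and $P\subset O$.

It follows that two points joined to $p$ by segments are joined to each other. Being joined by a segment is therefore an equivalence relation. Its classes are open, so any two points of $N$ are joined. Consequently $D$ is injective and its image is convex.
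\end{proof}

\subsection{The Figure-eight Knot}

The fundamental group of $M$ is
\[
\Gamma=\langle m,n\mid mg=gn\rangle,\qquad g=nm^{-1}n^{-1}m.
\]
The meridian $m$ and the longitude $l=gmn^{-1}m^{-1}n$ generate a peripheral subgroup $\Delta\cong\Z^2$. With $t=\frac12e^{-s/4}$, the representation $\rho_s$ of \cite{Ballas1} is given by
\begin{equation}\label{e:rho}
\rho_s(m)=\begin{pmatrix}1&0&1&t-1\\0&1&1&t\\0&0&1&t+\frac12\\0&0&0&1\end{pmatrix},\qquad
\rho_s(n)=\begin{pmatrix}1&0&0&0\\2+\frac1t&1&0&0\\2&1&1&0\\1&1&0&1\end{pmatrix}.
\end{equation}
The relation holds in $\mathrm{SL}_4(\R)$, so $\Gamma$ acts on $\R^4$. We write $\gamma u$ for $\rho_s(\gamma)u$.

We use the classical description of $M$ due to Riley \cite{Riley} and Thurston \cite{Thurston}. Let $\zeta=e^{i\pi/3}$. Then $M=\HH^3/\Gamma$, where $m$ and $n$ act on upper half space by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
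$\left(\begin{smallmatrix}1&0\\\bar\zeta&1\end{smallmatrix}\right)$.
This action preserves a tessellation $\TT$ by regular ideal tetrahedra, with two orbits of tetrahedra and one orbit of vertices. The stabilizer of the vertex $\infty$ is $\Delta$. The tetrahedra at $\infty$ lie over the unit equilateral triangles of the lattice $\Z[\zeta]$. Edges, faces, and tetrahedra have trivial stabilizers, since $\Gamma$ is torsion-free and no nontrivial element fixes two vertices.

Call $\Z+k\zeta$ the \emph{$k$th row}. The elements $m$ and $l$ translate the lattice by $1$ and $4\zeta-2$. Thus $\langle m\rangle$ is transitive on each row, and $l$ takes row $k$ to row $k+4$. The points
\[
n^{-1}\infty=-\zeta,\qquad g^{-1}\infty=0,\qquad n\infty=\zeta,\qquad g\infty=2\zeta-1
\]
lie in rows $-1,0,1,2$, so they represent the $\Delta$-orbits of neighbors of $\infty$.

\section{The Cusp and the Developing Map}\label{s:cusp}

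In this section we construct a projective structure on $M$ with holonomy $\rho_s$. From now on we assume that $s\neq0$, and we set
\[
\lambda=e^{s/4}=\frac1{2t},\qquad b=t+\frac12,\qquad d=1+\lambda+\lambda^2.
\]
Multiplying out the word $l$ gives
\begin{equation}\label{e:long}
\rho_s(l)=\frac12\left(\begin{smallmatrix}
\lambda^{-1}-d&\ \lambda^{-1}+d&\ -2-2\lambda^2&\ 5\lambda^{-1}+6+2\lambda+3\lambda^2\\[3pt]
\lambda^{-1}-d-2\lambda^3&\ \lambda^{-1}+d+2\lambda^3&\ 2-4\lambda+2\lambda^2-4\lambda^3&\ 7\lambda^{-1}+4+10\lambda+\lambda^2+6\lambda^3\\[3pt]
0&0&2\lambda^{-1}&0\\[3pt]
0&0&0&2\lambda^{-1}
\end{smallmatrix}\right).
\end{equation}
Let $v=(1,1,0,0)$, and define linear forms in $u=(u_1,u_2,u_3,u_4)\in\R^4$ by
\[
x=\frac{u_3}{2b},\qquad w=\frac{u_4}2,\qquad
y=w+\frac{\lambda-1}{2d}\bigl((1+\lambda)(u_2-u_1)+2\lambda(u_4-u_3)\bigr).
\]

\begin{lemma}\label{l:normalform}
There are a linear form $z$ and a constant $\kappa$ such that $(x,y,z,w)$ are coordinates on $\R^4$ in which $v=(0,0,1,0)$ and
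\begin{align*}
m(x,y,z,w)&=(x+w,\ y,\ z+b(2x+w),\ w),\\
l(x,y,z,w)&=\lambda^{-1}(x,\ \lambda^4y,\ z+\kappa sw,\ w).
\end{align*}
\end{lemma}

\begin{proof}
The forms $x,y,w$ vanish on $v$, and they are independent because $\lambda\neq1$. Their transformation rules are read off from \eqref{e:rho} and \eqref{e:long}. The form $z'=u_1+(\frac52-t)x$ satisfies $z'(v)=1$ and $z'\circ m=z'+b(2x+w)$. Since $l$ commutes with $m$, the form $z'\circ l-\lambda^{-1}z'$ is $m$-invariant, and so is a combination of $y$ and $w$. As $y\circ l=\lambda^3y$ and $\lambda^3\neq\lambda^{-1}$, adding a suitable multiple of $y$ to $z'$ removes the $y$ term.
\end{proof}

The only other calculation with \eqref{e:rho} needed for Theorem \ref{t:main} is the following table, in which $\gamma v$ is written in the original coordinates $u_i$.
\begin{equation}\label{e:table}
\begin{array}{c|c|c|c|c}
\gamma&\text{row of }\gamma\infty&\gamma v&y(\gamma v)&w(\gamma v)\\\hline
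n^{-1}&-1&(1,\,-1-2\lambda,\,2\lambda-1,\,2\lambda)&1&\lambda\\
g^{-1}&0&(0,\,0,\,2\lambda,\,2\lambda)&\lambda&\lambda\\
n&1&(1,\,3+2\lambda,\,3,\,2)&\lambda&1\\
g&2&(2+\lambda,\,4+3\lambda+2\lambda^2,\,2,\,2)&\lambda^2&1
\end{array}
\end{equation}

To the vertex $p=\gamma\infty$ of $\TT$ we assign the ray $R_p=\R_{>0}\,\gamma v$. This is well defined because $\Delta$ multiplies $v$ by positive scalars. Let $U=\{y>0,\ w>0\}$. By Lemma \ref{l:normalform} and \eqref{e:table},
\begin{equation}\label{e:rows}
\text{if $p$ is in row $k$, then $R_p\subset U$ and $y/w=\lambda^k$ on $R_p$.}
\end{equation}

View these rays as points $(x,y,z)$ of the affine space $w=1$, with $z$ vertical. Then $R_{j+k\zeta}$ lies over $(x_k+j,\lambda^k)$ for some number $x_k$. The lattice triangles between rows $k$ and $k+1$ therefore correspond to a triangulation of the strip between the lines $y=\lambda^k$ and $y=\lambda^{k+1}$. These strips tile the half plane $y>0$. So the corresponding triangles with vertices $R_p$ form the graph of a continuous piecewise affine function $z=h(x,y)$ on that half plane. This graph consists of finitely many $\Delta$-orbits of compact triangles. Let
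\[
E=\{u\in U\mid z/w\geq h(x/w,y/w)\}.
\]

For a tetrahedron $T$ of $\TT$, let $C_T\subset\R^4$ be the convex cone spanned by its four rays, with the origin and the rays themselves deleted. If $\infty$ is a vertex of $T$, then $C_T$ is the cone on the vertical half prism above one triangle of the graph, minus its three corners. In particular the four rays are independent, and by equivariance this holds for every $T$.

Glue disjoint copies of the cones $C_T$ along their faces in the pattern of $\TT$, and call the result $\CC$. The groups $\Gamma$ and $\R_{>0}$ act on $\CC$, and the inclusions $C_T\subset\R^4$ define a map $D:\CC\to\R^4$ that commutes with both actions. Let $X=\CC/\R_{>0}$, and let $\mathcal S\subset\CC$ be the union of the cones of the tetrahedra at $\infty$.

\begin{proposition}\label{p:dev}
The space $X$ is $\Gamma$-equivariantly homeomorphic to $\HH^3$, by a map respecting the triangulations. The map $D$ is a local homeomorphism, and it takes $\mathcal S$ homeomorphically onto $E\setminus\bigcup_{p\in\Z[\zeta]}R_p$.
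\end{proposition}

\begin{proof}
Both $X$ and $\HH^3$ consist of tetrahedra with deleted vertices, glued in the same pattern, and $\Gamma$ permutes their edges, faces, and tetrahedra freely and in the same way. Choose homeomorphisms on representatives of the edge orbits, extend by coning over representatives of the faces and then of the tetrahedra, and translate by $\Gamma$ at each stage.

The statement about $\mathcal S$ holds because the half prisms form a locally finite decomposition of the region $z\geq h(x,y)$. The points of $\mathcal S$ with a nonzero component along $R_\infty$ form an open subset of $\CC$, and $D$ maps it onto the interior of $E$. The $\Gamma$-translates of this subset cover $\CC$, so $D$ is a local homeomorphism.
\end{proof}

We identify $\mathcal S$ with its image in $E$. By Lemma \ref{l:normalform}, the function
\[
H=\frac zw-b\Bigl(\frac xw\Bigr)^2-\kappa\log\frac yw
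\]
on $U$ is $\Delta$-invariant. It is therefore bounded on the graph of $h$, and so for some constant $K$ we have
\begin{equation}\label{e:horoball}
\mathcal B:=\{(x,y,z,1)\mid y>0,\ z>bx^2+\kappa\log y+K\}\subset\mathcal S.
\end{equation}

\section{A Concave Function}\label{s:Q}

In this section we construct a function on $\CC$ that satisfies the hypotheses of Lemma \ref{l:criterion}. The starting point is the function
\[
\phi=\sqrt{yw}
\]
on $U$. It has two useful properties. First, $m$ preserves both $v$ and $\phi$, while $lv=\lambda^{-1}v$ and $\phi\circ l^{-1}=\lambda^{-1}\phi$. So $\Delta$ rescales $v$ and $\phi$ by the same factors. Second, \eqref{e:table} shows that
\begin{equation}\label{e:symmetry}
\phi(nv)=\phi(n^{-1}v)=\lambda^{1/2},\qquad\phi(gv)=\phi(g^{-1}v)=\lambda.
\end{equation}

Let $p,q$ be adjacent vertices of $\TT$, and let $u\in R_p$ and $u'\in R_q$. Write $p=\gamma\infty$ and $u=a\gamma v$, and define
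\[
B(u,u')=a\,\phi(\gamma^{-1}u').
\]
By the first property, this positive number does not depend on the choice of $\gamma$. The pairing $B$ is $\Gamma$-invariant and homogeneous of degree one in each variable. It is also symmetric. Indeed, it suffices to check this on the pairs $(v,\gamma v)$ with $\gamma\in\{n^{\pm1},g^{\pm1}\}$, where it is \eqref{e:symmetry}.

For a tetrahedron $T$, choose vectors $v_1,\dots,v_4$ on its four rays and define a quadratic form on $\R^4$ by
\[
Q_T\Bigl(\sum_i a_iv_i\Bigr)=\sum_{i<j}B(v_i,v_j)\,a_ia_j.
\]
The form does not depend on the choice of the $v_i$, and forms of different tetrahedra agree on common faces. So they define a continuous $\Gamma$-invariant function $Q:\CC\to(0,\infty)$, homogeneous of degree two.

\begin{lemma}\label{l:lorentz}
There is an $\varep>0$ such that, for $0<|s|<\varep$, every $Q_T$ has one positive and three negative eigenvalues.
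\end{lemma}

\begin{proof}
There are only two orbits of tetrahedra, so we may fix $T$. Let its vertices be $\gamma_i\infty$, and take $v_i=\gamma_iv$. For $i\ne j$ the element $\gamma_i^{-1}\gamma_j$ lies in one of the double cosets $\Delta n^{\pm1}\Delta$, $\Delta g^{\pm1}\Delta$. So $B(v_i,v_j)=\phi(\gamma_i^{-1}\gamma_jv)$ is a power of $\lambda$ whose exponent does not depend on $s$. As $s\to0$, the form in this basis tends to $\sum_{i<j}a_ia_j$, whose eigenvalues are $\frac32,-\frac12,-\frac12,-\frac12$.
\end{proof}

For the rest of this section we assume that $0<|s|<\varep$. The next lemma is the key observation. We write $\partial_v$ for the derivative in the direction $v$.

\begin{lemma}\label{l:secant}
If $\infty$ is a vertex of $T$, then $\partial_vQ_T\leq\phi$ on $C_T$, and $\partial_vQ_T\geq\phi$ on $R_q$ for every $q\in\Z[\zeta]$. Equality holds on $R_q$ if $q$ is a vertex of $T$.
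\end{lemma}

\begin{proof}
The linear form $\partial_vQ_T$ vanishes on $v$ and equals $B(v,\cdot)=\phi$ on the other three rays of $T$. These belong to two consecutive rows $k$ and $k+1$. On the affine space $w=1$, the form $\partial_vQ_T$ is therefore the affine function of $y$ that agrees with $\phi=\sqrt y$ at $\lambda^k$ and $\lambda^{k+1}$. This secant is at most $\sqrt y$ between these two values and at least $\sqrt y$ elsewhere. Now apply \eqref{e:rows}.
\end{proof}

\begin{proposition}\label{p:concave}
Along every nonconstant segment in $\CC$, the function $\sqrt Q$ is concave and nonconstant.
\end{proposition}

\begin{proof}
The convex set $C_T$ lies in one component of $\{Q_T>0\}$. So $\sqrt{Q_T}$ is concave on it, by Lemma \ref{l:lorentz} and the reverse triangle inequality. If $Q_T(u+\tau\xi)$ is a positive constant, then $\xi$ is a null vector in the negative definite space $u^\perp$, so $\xi=0$. Every nonconstant segment has a nonconstant piece in a single cone, so $Q$ is not constant along it.

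Next let $T$ and $T'$ share a face $F$, and let $q$ be the remaining vertex of $T'$. Let $\alpha$ be a linear form that vanishes on the rays of $F$ and is positive on $R_q$. The forms $Q_T$ and $Q_{T'}$ agree on $\ker\alpha$, so
\[
Q_T-Q_{T'}=\alpha\beta
\]
for a linear form $\beta$. We claim that $\beta\geq0$ on each ray $R_p$ of $F$. By equivariance we may take $p=\infty$. Then $\partial_vQ_T-\partial_vQ_{T'}=\beta(v)\alpha$. On $R_q$ we have $\partial_vQ_T\geq\phi=\partial_vQ_{T'}$ by Lemma \ref{l:secant}. Hence $\beta(v)\geq0$, as claimed.

Suppose that a segment with velocity $\xi$ crosses this face transversally at $u$, passing from $C_T$ to $C_{T'}$. The derivative of $Q$ then drops by $\alpha(\xi)\beta(u)\geq0$, so $\sqrt Q$ remains concave. Thus $\sqrt Q$ is concave along every segment that is transverse to the faces and misses the $2$-dimensional cones over the edges. A small ball in $\CC$ is $4$-dimensional and meets only finitely many cones, so every segment in it is a limit of such segments. Concavity is a local property and passes to limits, which completes the proof.
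\end{proof}

It remains to verify the extension property in Lemma \ref{l:criterion}. We begin in the cusp.

\begin{lemma}\label{l:closed}
For each $a>0$, the set $\{u\in\mathcal S\mid Q(u)\geq a\}$ is closed in $\R^4$.
\end{lemma}

\begin{proof}
The set $E$ is closed in $U$, and $Q$ extends continuously from $\mathcal S$ to $E$, with value $0$ on the rays $R_p$. So it suffices to show that $Q(u)\to0$ when $u\in E$ converges to a point of $\R^4\setminus U$.

The functions $Q$, $H$, and $\phi w$ are $\Delta$-invariant. Hence there is a constant $K'$ such that
\[
Q\leq\phi w\,(H+K')
\]
on the graph of $h$. Adding $\tau v$ to a point, with $\tau>0$, increases the right side by $\tau\phi$. It increases the left side by at most $\tau\phi$, by Lemma \ref{l:secant}. Both sides are homogeneous of degree two, so the inequality holds on all of $E$. Dropping the term in $x^2$ gives
\[
Q\leq\sqrt{yw}\,\bigl(z+K'w-\kappa w\log(y/w)\bigr).
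\]
The right side tends to $0$ when $y,z,w$ stay bounded and $yw\to0$.
\end{proof}

\begin{proposition}\label{p:extend}
Every segment $c:[0,1)\to\CC$ with $\inf Q\circ c>0$ extends to $[0,1]$.
\end{proposition}

\begin{proof}
Project $c$ to $M=X/\Gamma$. Suppose first that the projection eventually leaves every compact set. Then a tail of $c$ lies over a single horoball of $X\cong\HH^3$, which we may take small enough to lie in the union of the tetrahedra at its center. After applying an element of $\Gamma$, this tail lies in $\mathcal S$. It converges in $\R^4$, and the limit lies in $\mathcal S$ by Lemma \ref{l:closed}. So $c$ extends.

Otherwise there are times $\tau_i\to1$ and elements $\gamma_i\in\Gamma$ such that the images in $X$ of the points $p_i=\gamma_ic(\tau_i)$ converge. Since $\sqrt{Q\circ c}$ is concave and bounded away from zero, $Q(c(\tau))$ has a finite limit $a>0$ as $\tau\to1$. So the $p_i$ converge to a point $p\in\CC$. Use $D$ to identify a neighborhood of $p$ with a Euclidean ball of radius $3r$ centered at $p$. We may assume that every $p_i$ is within distance $r$ of $p$.

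If for some $i$ the image under $D$ of the tail $\gamma_ic|_{[\tau_i,1)}$ has length at most $r$, then this tail converges in the ball, and $c$ extends. If not, the initial pieces of length $r$ of these tails subconverge to a segment of length $r$ on which $Q\equiv a$. This contradicts Proposition \ref{p:concave}.
\end{proof}

\section{Volume of the Cusp}\label{s:volume}

In this section we show that the remaining assertions of Theorem \ref{t:main} follow from the presence of the set $\mathcal B$ of \eqref{e:horoball}.

\begin{lemma}\label{l:volume}
Let $\Omega$ be a properly convex domain that lies in the affine patch $w=1$ and contains $\mathcal B$. Then $\Omega$ is not strictly convex. Moreover, if $A$ is a compact subset of the half plane $y>0$ and $z_0$ is large, then $A\times[z_0,\infty)$ has finite Busemann volume in $\Omega$.
\end{lemma}

\begin{proof}
For each $a>0$, the point $(0,\tau,a\tau)$ lies in $\mathcal B$ when $\tau$ is large. The limits $[0:1:a:0]$ lie outside the affine patch, so they form a segment in $\partial\Omega$.

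If $(x,y)\in A$ and $z$ is large, then $\mathcal B$ contains the six points
\[
\bigl(x\pm\sqrt{z/(2b)},\,y,\,z\bigr),\qquad(x,\,y\pm y/2,\,z),\qquad(x,\,y,\,z\pm z/2).
\]
By \eqref{e:norm}, the unit ball at $(x,y,z)$ contains an octahedron whose Lebesgue measure is a constant multiple of $yz^{3/2}$. The Busemann density is therefore $O(z^{-3/2})$ uniformly over $A$, and this is integrable.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $s=0$ we take the complete hyperbolic structure. Let $0<|s|<\varep$, with $\varep$ as in Lemma \ref{l:lorentz}. By Propositions \ref{p:dev}, \ref{p:concave}, and \ref{p:extend}, Lemma \ref{l:criterion} applies to $f=\sqrt Q$. So $D$ identifies $\CC$ with an open convex cone in $\R^4$. A positive concave function on a line is constant, so by Proposition \ref{p:concave} this cone contains no affine line. Its projectivization $\Omega$ is thus properly convex. By Proposition \ref{p:dev}, $\Omega/\rho_s(\Gamma)=X/\Gamma\cong M$ is a properly convex structure with holonomy $\rho_s$.

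For $u\in\CC$, Lemma \ref{l:normalform} gives $j^{-2}m^ju\to b\,w(u)\,v$ as $j\to\infty$. The closure of $\CC$ contains $v$, and so does not contain $-v$. Hence $w\geq0$ on $\CC$, and in fact $w>0$ because $\CC$ is open. Together with \eqref{e:horoball}, this shows that Lemma \ref{l:volume} applies to $\Omega$. In particular $\Omega$ is not strictly convex.

Finally, $M$ is the union of the images of two tetrahedra of $\Omega$. Any vertex of a tetrahedron can be moved to $[v]$ by an element of $\Gamma$. It then has neighborhoods in the tetrahedron of the form $A\times[z_0,\infty)$, with $A$ a compact triangle in $y>0$. By Lemma \ref{l:volume}, each tetrahedron is the union of a compact subset of $\Omega$ and four sets of finite volume. So $M$ has finite Busemann volume.
\end{proof}

\begin{remark}\label{r:epsilon}
The smallness of $s$ was used only in Lemma \ref{l:lorentz}, where it can be made explicit. Consider the tetrahedra $(\infty,0,\pm1,\pm\zeta)$, with bases $v$, $g^{-1}v$, $m^{\pm1}g^{-1}v$, $n^{\pm1}v$ and matching signs throughout. The coefficients $B_{ij}=B(v_i,v_j)$ are
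\[
B_{12}=B_{13}=B_{24}=\lambda,\qquad B_{14}=\lambda^{1/2},\qquad B_{23}=\lambda^{3/2},\qquad B_{34}=\lambda^{1\mp1/2}.
\]
The ratio $B_{12}B_{34}:B_{13}B_{24}:B_{14}B_{23}=\lambda^{\mp1/2}:1:1$ is unchanged by rescaling the basis, so these tetrahedra represent the two different orbits. The symmetric matrix $(B_{ij})$ with zero diagonal has determinant $\lambda^{4\mp1/2}(\lambda^{\mp1/2}-4)$. Its signature is therefore constant for $1/16<\lambda<16$, and Theorem \ref{t:main} holds with $\varep=16\log2$.
\end{remark}

\end{document}
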